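\documentclass[12pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bbS}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Paths below the threshold of the spherical $p$-spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for even $p\ge4$, the threshold energy of the spherical pure $p$-spin model is not the barrier to decorrelation. Every configuration lying macroscopically below the threshold can be moved continuously to an orthogonal one while staying macroscopically below the threshold. Consequently, low-temperature Langevin dynamics reaches zero overlap with its initial state exponentially sooner than an Arrhenius law based on the threshold predicts. The main tool is a convexity theorem for the energies carried by configurations with prescribed overlaps.
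\end{abstract}

\section{Introduction}

How high must a path climb to get away from a deep valley of a random function of many variables? Is there a level below which all valleys are small? Such questions are a main reason for counting saddles. For the spherical pure $p$-spin model, the mean number of critical points of each index was computed by Auffinger, Ben Arous and \v Cern\'y \cite{ABC}. Subag \cite{Sub17} showed that the mean is typical for minima, and Auffinger and Gold \cite{AG} carried the second moment analysis over to saddles of any fixed index.

All these critical points lie at or below one level, the threshold. A count does not tell us how the valleys are attached to one another. In the usual picture, a system in a deep valley must climb back to the threshold before it can forget where it started. We prove that this is false.

Let $\bbS_N=\{\sigma\in\R^N:\|\sigma\|^2=N\}$ and
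\[
H_{N,p}(\sigma)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p}J_{i_1\dots i_p}\,\sigma_{i_1}\cdots\sigma_{i_p},
\]
with i.i.d.\ standard Gaussian coefficients. Throughout, $p\ge4$ is even, and \emph{with high probability} (w.h.p.) means with probability tending to one as $N\to\infty$. The threshold is $-E_\infty$, where
\[
E_\infty=2\sqrt{(p-1)/p}.
\]
The ground state energy $N^{-1}\min H_{N,p}$ converges to a constant $-E_0<-E_\infty$ \cite{ABC,Sub17}. We index sublevel sets by their \emph{depth} below the threshold:
\[
A_N(D)=\{\sigma\in\bbS_N: H_{N,p}(\sigma)\le -N(E_\infty+D)\}.
\]
For $D<0$ this set is connected w.h.p., because there are no critical points of index $0$ or $1$ outside it \cite{ABC}. For $0<D<E_0-E_\infty$ it has exponentially many components, because the minima it contains far outnumber its saddles of index one. Our main result says that, for small $D>0$, every component containing a sufficiently deep point is very large.

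\begin{thm}\label{thm:main}
There is $c_p>0$ with the following property. Fix $D\in(0,E_0-E_\infty)$ and an integer $d\ge1$, and put
\[
\eps(D)=\frac{c_p\,D}{\log^p(2+1/D)}.
\]
Then w.h.p., for every $\sigma\in A_N(D)$ and every subspace $W\subset\R^N$ of dimension at most $d$, there is a path in $A_N(\eps(D))$ from $\sigma$ to a point orthogonal to $W$. The path has length at most $L\sqrt N$, where $L$ depends only on $p$ and $D$.
\end{thm}

\begin{rmk}
The statement covers all deep configurations at once, including the ground state. Taking $W=\R\sigma$ gives a path to overlap exactly zero. Since $\eps(D)$ does not depend on $d$, repeated use of the theorem gives any fixed number of mutually orthogonal points in the same component of $A_N(\eps(D))$.

By comparison, Subag's Hessian descent \cite{Sub21}, started from $\sigma$, reaches overlap $\rho>0$ at depth $\rho^pD$ (Lemma~\ref{lem:greedy}). That depth vanishes at $\rho=0$, in agreement with the usual picture.
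\end{rmk}

Let us recall some history. The threshold appeared in the work of Kurchan, Parisi and Virasoro \cite{KPV} and of Cugliandolo and Kurchan \cite{CK}. It is often described as the level at which sublevel sets percolate; see the discussion in \cite{KDK}. In descriptions of activated dynamics by Bouchaud's trap model \cite{Bou}, it is the common level to which the system must be excited in order to leave a trap.

Barriers around a given minimum were estimated with replicas by Cavagna, Giardina and Parisi \cite{CGP}. Ros, Biroli and Cammarota \cite{RBC19,RBC21} computed the number of index-one saddles near a minimum and found many below the threshold. This raises the question whether a succession of such passages can decorrelate the system without reaching the threshold; see \cite{SC,PBR} for related studies.

Rigorous work has mostly bounded barriers from below. The absence of very deep saddles gives an extensive barrier around the ground state \cite{ABC}. Exponential lower bounds on relaxation times are proved in \cite{GJ,BJ} and, recently, in \cite{BK}. We know of no previous proof that decorrelation is possible strictly below the threshold.

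\subsection{Idea and novelty of the proof}

We discretize paths as \emph{chains}: sequences $\sigma_0,\dots,\sigma_n$ with overlaps $\la\sigma_i,\sigma_j\ra/N=e^{-h|i-j|}$. Here $h$ is small, and $T=nh$ is called the duration. There are three steps.

\begin{enumerate}
\item[(1)] Put a ground state at position $j$ and grow the chain in both directions by Hessian descent \cite{Sub21}. The depth at position $i$ is about $(E_0-E_\infty)e^{-ph|i-j|}$. The overlaps of the resulting chain do not depend on $j$.

\item[(2)] We prove that the set of energy profiles realized by configurations with given overlaps is asymptotically convex. Averaging the profiles of step (1) over $j$ produces a chain of depth at least $c/T$ \emph{everywhere}. Its ends have overlap $e^{-T}$, which is much smaller than $1/T$, so they can be made orthogonal at negligible cost.

\item[(3)] We transfer the construction to every starting point, by attaching many orthogonal chains to a common root and using concentration of measure.
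\end{enumerate}

Step (2) is the new point. It is not constructive. It follows from the differentiability of the free energy of coupled copies of the model, which we read off from Ko's Crisanti--Sommers formula \cite{Ko1,Ko2}. The differentiability argument is the one known for a single system \cite{Pan}. The concentration device in step (3) is due to Subag \cite{Sub24}; see also \cite{HS}.

\subsection{Refinements of Theorem \ref{thm:main}}

The points joined below the threshold can all be deep. For instance, two orthogonal points can each have almost half the depth of the ground state.

\begin{thm}\label{thm:ends}
Let $D_1,\dots,D_k>0$ satisfy $D_1+\dots+D_k<E_0-E_\infty$. There is $\eps>0$ such that w.h.p.\ some connected component of $A_N(\eps)$ contains mutually orthogonal points $\sigma^1\in A_N(D_1),\dots,\sigma^k\in A_N(D_k)$.
\end{thm}

Next, consider the Langevin diffusion $(\sigma_t)$ on $\bbS_N$, with generator $\Delta_{\bbS_N}-\beta\la\nabla H_{N,p},\nabla\,\cdot\,\ra$. For $v\in\bbS_N$, let $\tau_v$ be the first time at which $\la\sigma_t,v\ra=0$. If the threshold were the barrier, then from the ground state $v$ the time $\tau_v$ would be about $\exp(\beta N(E_0-E_\infty))$ for large $\beta$.

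\begin{coro}\label{cor:dyn}
There are $\eps>0$ and $\beta_0<\infty$, depending only on $p$, such that for each $\beta\ge\beta_0$, w.h.p.
\[
\sup_{\sigma,v\in\bbS_N}\mathbf E_\sigma\tau_v\le\exp\big(\beta N(E_0-E_\infty-\eps)\big).
\]
Here $\mathbf E_\sigma$ averages over the diffusion started at $\sigma$, with the disorder fixed.
\end{coro}

Finally, the depth $c/T$ in step (2) has the optimal order. Let $D_N(T,h)$ be the largest $D$ such that $A_N(D)$ contains a chain with step $h$ and duration $T$.

\begin{thm}\label{thm:chains}
There are $c,C>0$, depending only on $p$, such that for every $T\ge1$ and every sufficiently small $h$ with $T/h\in\mathbb N$, w.h.p.
\[
c/T\le D_N(T,h)\le C/T.
\]
\end{thm}

Two things are not achieved here. First, odd $p$ is not covered. Parity enters only through Theorem~\ref{thm:ko} and the Gaussian comparison in Section~\ref{sec:upper}. Second, we do not determine the barrier between two distinct ground states, which is what matters for mixing as opposed to first decorrelation. We expect that barrier to be at the threshold. Theorem~\ref{thm:chains} supports this, but it concerns only paths with the overlaps of a chain.

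\section{Notation and key inputs}

Let $\bbS$ be the unit sphere of $\R^N$, and set
\[
f(x)=-N^{-1}H_{N,p}(\sqrt N x),\qquad \Delta=E_0-E_\infty .
\]
Thus $f$ is a homogeneous polynomial with $\E f(x)f(y)=\la x,y\ra^p/N$, and a point $x\in\bbS$ has depth $f(x)-E_\infty$. Derivatives of $f$ are Euclidean, and $P_V$ is the orthogonal projection onto $V$. Constants $c,C>0$ depend only on $p$ and may change from line to line.

The first lemma is essentially contained in \cite{Sub21}.

\begin{lem}\label{lem:reg}
For every $\eta>0$ and $d\ge1$, the following hold w.h.p.
\begin{enumerate}
\item[(i)] $\|\nabla^jf(x)\|\le C$ for all $|x|\le1$ and $0\le j\le3$, in the norm of multilinear forms.
\item[(ii)] For every $x\in\bbS$ and every subspace $V$ with $\dim V\le d$, there is a unit vector $e\perp V$ with $\la e,\nabla^2f(x)e\ra\ge pE_\infty-\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the standard bound on the injective norm of a Gaussian tensor.

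For fixed $x$, the restriction of $\nabla^2f(x)$ to $x^\perp$ is a GOE matrix with off-diagonal variance $p(p-1)/N$. Its spectral edge is $2\sqrt{p(p-1)}=pE_\infty$. By the large deviation principle of \cite{BAG}, there is $\delta=\delta(\eta)>0$ such that, with probability at least $1-e^{-\delta N^2}$, it has at least $\delta N$ eigenvalues above $pE_\infty-\eta/2$. Take a union bound over a net of fixed small mesh and use (i). For every $x$ we obtain a subspace of dimension at least $\delta N$ on which the Hessian form is at least $pE_\infty-\eta$. This subspace meets $V^\perp$ nontrivially.
\end{proof}

\begin{lem}\label{lem:deep}
For every $\eta>0$ and $d\ge1$, w.h.p.\ $\max_{\bbS}f\le E_0+\eta$, and for every subspace $V$ with $\dim V\le d$ there is $x\in\bbS\cap V^\perp$ with $f(x)\ge E_0-\eta$.
\end{lem}

\begin{proof}
The first assertion is the convergence of the ground state energy. For the second we use two results of \cite{Sub17}. For $u\in(E_\infty,E_0)$, the number of critical points with $f>u$, divided by its exponentially large mean, tends to one in probability. For each $\delta>0$, the expected number of pairs of such points with $|\la x,y\ra|>\delta$ is negligible compared with the square of that mean.

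Choose $K$ of these points at random, with $u>E_0-\eta/2$. For each fixed $K$ we obtain w.h.p.\ points $y_1,\dots,y_K$ with $f(y_a)\ge E_0-\eta/2$ and $|\la y_a,y_b\ra|\le1/K$ for $a\ne b$. Their Gram matrix has norm at most $2$, so $\sum_a|P_Vy_a|^2\le2d$. Some $y_a$ therefore satisfies $|P_Vy_a|^2\le2d/K$. If $K$ is large, its normalized projection onto $V^\perp$ has the required value by Lemma~\ref{lem:reg}(i).
\end{proof}

Let $Q$ be a positive definite $m\times m$ matrix with unit diagonal. A \emph{$Q$-configuration} is a tuple $X=(x_1,\dots,x_m)\in\bbS^m$ with $\la x_i,x_j\ra=Q_{ij}$. The orthogonal group acts transitively on $Q$-configurations; let $\lambda_Q$ be the invariant probability measure. For $w\in(0,\infty)^m$ put
\[
\Phi_N(w)=\frac1N\log\int\exp\Big(N\sum_{i=1}^mw_if(x_i)\Big)\,\lambda_Q(dX).
\]
We write $M^{\circ p}$ for the entrywise $p$th power of a matrix $M$.

\begin{thm}[Ko \cite{Ko1,Ko2}]\label{thm:ko}
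For even $p$, $\Phi_N(w)$ converges in probability to
\begin{equation}\label{eq:CS}
\Phi(w)=\inf\Big\{\mathcal S+\frac12\sum_{k=1}^{r-1}\zeta_k\,\big\la w,(Q_{k+1}^{\circ p}-Q_k^{\circ p})w\big\ra\Big\}.
\end{equation}
The infimum is over $r\ge2$, numbers $0<\zeta_1\le\dots\le\zeta_{r-1}=1$, and matrices $0\preceq Q_1\preceq\dots\preceq Q_{r-1}\prec Q_r=Q$. With $G_k=\sum_{j=k}^{r-1}\zeta_j(Q_{j+1}-Q_j)$,
\[
2\mathcal S=\tr(G_1^{-1}Q_1)+\sum_{k=1}^{r-2}\frac1{\zeta_k}\log\frac{\det G_k}{\det G_{k+1}}+\log\frac{\det(Q-Q_{r-1})}{\det Q}.
\]
\end{thm}

All we need to know about $\mathcal S$ is that it does not depend on $w$.

In \cite{Ko1,Ko2} the result is stated for the expected free energy of independent uniform points, restricted to have Gram matrix within $\delta$ of $Q$, with $\delta\to0$ after $N\to\infty$. The form above is equivalent. Indeed, that restriction has mass $\exp(N[\frac12\log\det Q+O(\delta)+o(1)])$. Given its Gram matrix $Q'$, the tuple is the image of a $\lambda_Q$-distributed tuple under the matrix $(Q')^{1/2}Q^{-1/2}$, which changes each $f(x_i)$ by $O(\delta)$. Gaussian concentration turns convergence of expectations into convergence in probability.

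We use only the following matrices $Q$. Fix $h\in(0,1]$ and put $q=e^{-h}$. To a finite tree we associate
\[
Q_{ij}=q^{\dist(i,j)}.
\]
A configuration with this Gram matrix is built by placing any one vertex and then repeatedly adding a neighbor of a placed vertex $x$, in the form
\begin{equation}\label{eq:step}
y=qx+\sqrt{1-q^2}\,e,
\end{equation}
where $e$ is a unit vector orthogonal to everything placed so far. In particular $Q$ is positive definite. A \emph{chain} corresponds to the path $0,1,\dots,n$. A \emph{$k$-star} corresponds to $k$ such paths, called arms, glued at the root $0$.

Adjacent points are at distance at most $\sqrt{2h}$. By Lemma~\ref{lem:reg}(i),
\begin{equation}\label{eq:arc}
f\ge\min(f(x),f(y))-C\sqrt h\quad\text{on the geodesic arc between adjacent points $x,y$.}
\end{equation}

\section{Proof of the main result and some consequences}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:ends}, and the lower bound in Theorem~\ref{thm:chains}, assuming three propositions.

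Call $u\in\R^m$ \emph{attainable} for $Q$ if, for every $\eta>0$, w.h.p.\ there is a $Q$-configuration with $f(x_i)\ge u_i-\eta$ for all $i$. Decreasing coordinates preserves attainability. The first proposition is proved in Section~\ref{sec:convex}, and the other two in Section~\ref{sec:chains}.

\begin{prop}\label{prop:convex}
For every $Q$, the set of attainable vectors is convex.
\end{prop}

\begin{prop}\label{prop:source}
The following vectors are attainable, with $C$ depending only on $p$.
\begin{enumerate}
\item[(a)] For any tree and any vertex $j$, the vector
\[
i\mapsto E_\infty+\Delta\,q^{p\dist(i,j)}-C\sqrt h.
\]
\item[(b)] For any $k$-star and any $j\in\{0,\dots,n\}$, the vector whose value at every vertex at distance $i$ from the root is
\[
E_\infty+\Delta\,q^{p|i-j|}-Cq^i-C\sqrt h.
\]
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:transfer}
Fix $h$, $n$ and real numbers $b_0,\dots,b_n$. Suppose that for every $k$, the vector equal to $q^{pi}E_0+b_i$ at distance $i$ from the root is attainable for the $k$-star. Then for every $\eta>0$ and $d\ge1$ the following holds w.h.p. For every $x\in\bbS$ and every subspace $W$ with $\dim W\le d$, there is a chain $x=x_0,\dots,x_n$ such that
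\[
f(x_i)\ge q^{pi}f(x)+b_i-\eta\quad(1\le i\le n),\qquad |P_Wx_n|\le q^n+\eta .
\]
\end{prop}

We also use an elementary estimate. Suppose $T=nh\ge1$. For each $i\in\{0,\dots,n\}$, at least $1/h$ of the indices $j\in\{0,\dots,n\}$ satisfy $|i-j|\le1/h$. Since $n+1\le2T/h$,
\begin{equation}\label{eq:avg}
\frac1{n+1}\sum_{j=0}^nq^{p|i-j|}\ge\frac{e^{-p}}{2T}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T\ge1$ and $\theta\in[0,1]$, to be chosen, and write $a_i=q^i$.

\emph{Step 1: a profile on the star.} Give weight $1-\theta$ to the vector in Proposition~\ref{prop:source}(a) with $j$ the root. Give weight $\theta/(n+1)$ to each of the vectors in (b). By Proposition~\ref{prop:convex} and \eqref{eq:avg}, for every $k$ the vector
\[
E_\infty+\Delta a_i^p+\theta\Big(\frac{c_1}T-C_1a_i\Big)-C\sqrt h
\]
is attainable. Here the term $-\theta\Delta a_i^p$ has been absorbed into $-\theta C_1a_i$. The constants $c_1,C_1$ depend only on $p$, and we may assume $C_1\ge\max(\Delta,c_1)$.

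Thus Proposition~\ref{prop:transfer} applies with
\[
b_i=E_\infty(1-a_i^p)+\theta(c_1/T-C_1a_i)-C\sqrt h .
\]
It gives w.h.p., for every $x$ with $f(x)\ge E_\infty+D$ and every $W$, a chain from $x$ such that $|P_Wx_n|\le e^{-T}+\eta$ and
\begin{equation}\label{eq:profile}
f(x_i)-E_\infty\ge Da_i^p+\theta\Big(\frac{c_1}T-C_1a_i\Big)-C\sqrt h-\eta\qquad(1\le i\le n).
\end{equation}

\emph{Step 2: choice of $\theta$.} Put $a_*=c_1/(2C_1T)$ and $\theta=Da_*^{p-1}/C_1\le1$. If $a\le a_*$, then $C_1a\le c_1/(2T)$. If $a\ge a_*$, then $Da^p\ge\theta C_1a$. In both cases
\[
Da^p+\theta\Big(\frac{c_1}T-C_1a\Big)\ge\frac{\theta c_1}{2T}\ge c_2DT^{-p},
\]
where $c_2\in(0,1]$ depends only on $p$. So every point of the chain, including $x_0$, has depth at least $c_2DT^{-p}-C\sqrt h-\eta$.

\emph{Step 3: the path.} Join consecutive points by geodesic arcs. Then join $x_n$ to its normalized projection onto $W^\perp$, by an arc of length at most $C(e^{-T}+\eta)$. By \eqref{eq:arc} and Lemma~\ref{lem:reg}(i), the depth along the whole path is at least
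\begin{equation}\label{eq:final}
c_2DT^{-p}-C\big(e^{-T}+\sqrt h+\eta\big).
\end{equation}
Take $T=K\log(2+1/D)$ with $K\ge2$. Then
\[
T^pe^{-T}\le Ce^{-T/2}\le C\,2^{-K/2}D .
\]
For $K$ large, depending only on $p$, the term $Ce^{-T}$ in \eqref{eq:final} is therefore at most $c_2DT^{-p}/4$. Finally choose $h$ and $\eta$ small, depending on $p$ and $D$, so that \eqref{eq:final} is at least $c_2DT^{-p}/2$. This is $\eps(D)$ with $c_p=c_2K^{-p}/2$. The length of the path in $\bbS$ is at most $C(n\sqrt h+1)$, which depends only on $p$ and $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
Choose $\theta_1,\dots,\theta_k$ with $\theta_\alpha\Delta>D_\alpha$ and $\theta_0=1-\sum_{\alpha=1}^k\theta_\alpha>0$. On the $k$-star of duration $T\ge1$, average the vectors of Proposition~\ref{prop:source}(a) over $j$ as follows. Put weight $\theta_\alpha$ on the end of arm $\alpha$, and spread the weight $\theta_0$ uniformly over all vertices.

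By Proposition~\ref{prop:convex} and \eqref{eq:avg}, w.h.p.\ there is a star in which every vertex has depth at least $c\,\theta_0/(kT)-C\sqrt h$, and the end of arm $\alpha$ has depth at least $\theta_\alpha\Delta-C\sqrt h$. Distinct ends have inner product $e^{-2T}$. For large $T$, the Gram--Schmidt procedure makes them orthonormal and moves each by at most $C_ke^{-2T}$. Choose $T$ so large that the resulting loss in $f$ is small compared with both $\theta_0/(kT)$ and $\min_\alpha(\theta_\alpha\Delta-D_\alpha)$. Then choose $h$ small, and join the points by geodesic arcs using \eqref{eq:arc}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:chains}]
On the chain, average the vectors of Proposition~\ref{prop:source}(a) uniformly over $j$. By Proposition~\ref{prop:convex} and \eqref{eq:avg}, the constant vector $E_\infty+\Delta e^{-p}/(2T)-C\sqrt h$ is attainable.
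\end{proof}

\section{Convexity of the attainable set}\label{sec:convex}

The output of this section is Proposition~\ref{prop:convex}. The free energy only detects weighted sums of the values $f(x_i)$. To control all the values at once, we must exclude the coexistence of several different profiles at the same weights. The next lemma does this.

\begin{lem}\label{lem:diff}
The function $\Phi$ is differentiable on $(0,\infty)^m$.
\end{lem}

\begin{proof}
As a limit of convex functions, $\Phi$ is convex. By the Schur product theorem, $0\preceq M\preceq M'$ implies $M^{\circ p}\preceq (M')^{\circ p}$. Since $\zeta_k\le1$, every choice of parameters in \eqref{eq:CS} satisfies
\[
\sum_{k=1}^{r-1}\zeta_k(Q_{k+1}^{\circ p}-Q_k^{\circ p})\preceq Q^{\circ p}.
\]
Hence $\Phi(w)-\frac12\la w,Q^{\circ p}w\ra$ is an infimum of concave functions, and so is concave. It follows that
\[
0\le\Phi(w+z)+\Phi(w-z)-2\Phi(w)\le\la z,Q^{\circ p}z\ra
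\]
for all small $z$. A convex function with this property has a unique subgradient at $w$, and is therefore differentiable there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Fix $\eta>0$ and write $|w|_1=\sum_iw_i$.

\emph{Step 1: a linear lower bound.} Let $u$ be attainable. W.h.p.\ there is a $Q$-configuration $X$ with $f(x_i)\ge u_i-\eta/2$ for all $i$. By Lemma~\ref{lem:reg}(i), $f(x_i')\ge u_i-\eta$ whenever $\max_i|x_i'-x_i|\le\delta$, where $\delta=\delta(\eta)>0$. The space of $Q$-configurations is covered by $(3/\delta)^{mN}$ balls of this form. All have the same $\lambda_Q$-measure, which is therefore at least $(\delta/3)^{mN}$. Thus
\begin{equation}\label{eq:lin}
\Phi(w)\ge\la w,u\ra-\eta|w|_1-m\log(3/\delta)\qquad\text{for all }w\in(0,\infty)^m .
\end{equation}
The right side is affine in $u$. So \eqref{eq:lin} also holds when $u$ is a convex combination of attainable vectors, as we assume from now on.

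\emph{Step 2: choice of weights.} Consider
\[
\Psi(w)=\Phi(w)-\la w,u\ra+2\eta|w|_1-\sum_i\log w_i .
\]
By \eqref{eq:lin}, $\Psi(w)\ge\sum_i(\eta w_i-\log w_i)-m\log(3/\delta)$. So $\Psi$ attains its minimum at a point $w^*\in(0,\infty)^m$. By Lemma~\ref{lem:diff},
\[
\partial_i\Phi(w^*)=u_i-2\eta+1/w_i^*>u_i-2\eta\qquad\text{for every }i .
\]

\emph{Step 3: sampling.} Let $G_N$ be the probability measure on $Q$-configurations with density proportional to $\exp(N\sum_iw_i^*f(x_i))$ with respect to $\lambda_Q$. Let $\mathbf e_i$ be the $i$th basis vector of $\R^m$. For $0<t<w_i^*$, Markov's inequality gives
\[
\frac1N\log G_N\big(f(x_i)\le u_i-3\eta\big)\le\Phi_N(w^*-t\mathbf e_i)-\Phi_N(w^*)+t(u_i-3\eta).
\]
For a small fixed $t$, the right side converges in probability to a number less than $-t\eta/2$. A union bound over $i$ shows that w.h.p.\ most configurations under $G_N$ satisfy $f(x_i)>u_i-3\eta$ for all $i$. As $\eta$ was arbitrary, $u$ is attainable.
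\end{proof}

\section{Growing chains and changing the root}\label{sec:chains}

We first prove Proposition~\ref{prop:source}, and then Proposition~\ref{prop:transfer}.

\subsection{Hessian descent along a tree}

\begin{lem}\label{lem:greedy}
Fix a finite tree, $h\in(0,1]$ and $d\ge1$. W.h.p., for every vertex $j$, every $x\in\bbS$ and every subspace $V$ with $\dim V\le d$, there is a configuration for the tree with $x_j=x$ such that, for all $i$,
\[
x_i-q^{\dist(i,j)}x\perp V\qquad\text{and}\qquad f(x_i)-E_\infty\ge q^{p\dist(i,j)}\big(f(x)-E_\infty\big)-C\sqrt h .
\]
\end{lem}

\begin{proof}
Place the vertices in order of increasing distance from $j$, using \eqref{eq:step}. Suppose that $y$ is to be placed next to $z$. Use Lemma~\ref{lem:reg}(ii), with $\eta=\sqrt h$, to choose $e$ orthogonal to $V$, to $\nabla f(z)$ and to all points already placed, with
\[
\la e,\nabla^2f(z)e\ra\ge pE_\infty-\sqrt h .
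\]
Expand $f$ around $qz$ and use homogeneity. The linear term vanishes, so
\[
f(y)\ge q^pf(z)+\tfrac12(1-q^2)q^{p-2}\big(pE_\infty-\sqrt h\big)-Ch^{3/2}.
\]
Since $\frac p2(1-q^2)q^{p-2}=1-q^p+O(h^2)$, this yields
\[
f(y)-E_\infty\ge q^p\big(f(z)-E_\infty\big)-Ch^{3/2}.
\]
On iterating, the errors add up to at most $Ch^{3/2}/(1-q^p)\le C\sqrt h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:source}]
For (a), apply Lemma~\ref{lem:greedy} to a point with $f(x)\ge E_0-\eta$.

For (b), take any $x_0\in\bbS$. We construct chains $(z_i^\alpha)_{i=0}^n$, for $\alpha=1,\dots,k$, one after another. Let $V$ be the span of $x_0$ and of the chains already built. Lemma~\ref{lem:deep} gives $z_j^\alpha\in V^\perp$ with $f(z^\alpha_j)\ge E_0-\eta$. Lemma~\ref{lem:greedy} extends it to a chain in $V^\perp$ with
\[
f(z_i^\alpha)\ge E_\infty+\Delta q^{p|i-j|}-C\sqrt h-\eta .
\]
Now replace the initial point of each chain by $x_0$, setting
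\[
x_i^\alpha=q^ix_0+(z_i^\alpha-q^iz_0^\alpha).
\]
The vectors in parentheses are orthogonal to $x_0$, and orthogonal for distinct $\alpha$. Within one arm their inner products are $q^{|i-i'|}-q^{i+i'}$. Hence the $x_i^\alpha$ form a $k$-star rooted at $x_0$. Since $|x_i^\alpha-z_i^\alpha|=\sqrt2\,q^i$, Lemma~\ref{lem:reg}(i) gives $f(x_i^\alpha)\ge f(z_i^\alpha)-Cq^i$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:transfer}}

For $x,y\in\bbS$ write $a=\la x,y\ra$ and $y^\perp=y-ax$. Remove from $f$ its terms of degree $0$ and $1$ in $y^\perp$:
\[
g_x(y)=f(y)-a^pf(x)-a^{p-1}\la\nabla f(x),y^\perp\ra .
\]
For fixed $x$, this is a centered Gaussian field with covariance
\begin{equation}\label{eq:cov}
\E g_x(y)g_x(y')=\frac1N\sum_{\ell=2}^p\binom p\ell(aa')^{p-\ell}\la y^\perp,y'^\perp\ra^\ell .
\end{equation}

Consider a $k$-star $(x_i^\alpha)$ rooted at $x$. Let $P_\alpha$ be the orthogonal projection onto the span of the vectors $(x_i^\alpha)^\perp$, $1\le i\le n$. These projections have mutually orthogonal ranges. By Lemma~\ref{lem:reg}(i) and the Cauchy--Schwarz inequality,
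\begin{equation}\label{eq:proj}
\frac1k\sum_\alpha|P_\alpha\nabla f(x)|\le\frac C{\sqrt k},\qquad\frac1k\sum_\alpha\|P_WP_\alpha\|\le\sqrt{\frac dk}.
\end{equation}
Define the shortfall of arm $\alpha$, and the least average shortfall at $x$, by
\[
s_\alpha=\max_{1\le i\le n}\big(b_i-g_x(x_i^\alpha)\big)_+,\qquad Y(x)=\min_{\text{$k$-stars rooted at }x}\ \frac1k\sum_{\alpha=1}^ks_\alpha .
\]
Put $\eta_k=\sqrt{\log(3k)/k}$.

\emph{Step 1: $Y$ is nearly constant.} Each $g_x(y)$ is a linear form in the coefficients $J$, of norm at most $N^{-1/2}$. By \eqref{eq:cov}, forms belonging to different arms of a star are orthogonal. Therefore, for any choice of one index $i(\alpha)$ on each arm, a change $\delta J$ of the coefficients changes the values $g_x(x^\alpha_{i(\alpha)})$ by amounts whose average absolute value is at most $|\delta J|/\sqrt{kN}$. It follows that $Y(x)$ is a $(kN)^{-1/2}$-Lipschitz function of $J$, and
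\[
\PP\big(|Y(x)-\E Y(x)|>2\eta_k\big)\le2(3k)^{-2N}.
\]
By rotational invariance, $\E Y(x)$ does not depend on $x$. We may thus take a union bound over a $1/k$-net of $\bbS$ with at most $(3k)^N$ points.

Given $x,x'\in\bbS$, there is a rotation $O$ with $Ox=x'$ and $\|O-I\|=|x-x'|$. It maps stars rooted at $x$ to stars rooted at $x'$. Lemma~\ref{lem:reg}(i) gives $|g_{x'}(Oy)-g_x(y)|\le C|x-x'|$, so $Y$ is $C$-Lipschitz on $\bbS$, with $C$ independent of $k$. Consequently, w.h.p.
\begin{equation}\label{eq:osc}
\max_{\bbS}Y-\min_{\bbS}Y\le C\eta_k .
\end{equation}

\emph{Step 2: $Y$ is small at one point.} By hypothesis, w.h.p.\ there is a star with $f(x_i^\alpha)\ge q^{pi}E_0+b_i-1/k$ for all $i,\alpha$. Its root $x_0$ satisfies $f(x_0)\le E_0+1/k$, by Lemma~\ref{lem:deep}. Hence
\[
g_{x_0}(x_i^\alpha)\ge b_i-2/k-|P_\alpha\nabla f(x_0)| .
\]
By \eqref{eq:proj}, $Y(x_0)\le C/\sqrt k$. Together with \eqref{eq:osc}, this gives $\max_\bbS Y\le C\eta_k$ w.h.p.

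\emph{Step 3: choice of an arm.} Given $x$ and $W$, take a star that realizes $Y(x)$. By Step 2 and \eqref{eq:proj}, one of its arms satisfies
\[
s_\alpha+|P_\alpha\nabla f(x)|+\|P_WP_\alpha\|\le C\eta_k+\sqrt{d/k}.
\]
Fix $k$ so large that the right side is at most $\eta$. Along this arm,
\[
f(x_i^\alpha)\ge q^{pi}f(x)+b_i-s_\alpha-|P_\alpha\nabla f(x)|\ge q^{pi}f(x)+b_i-\eta ,
\]
and $|P_Wx_n^\alpha|\le q^n+\|P_WP_\alpha\|\le q^n+\eta$. This arm is the required chain. \qed

\section{An upper bound for long chains}\label{sec:upper}

In this last section we prove the upper bound in Theorem~\ref{thm:chains}. We use a zero-temperature version of Guerra's bound \cite{Gue} with one step of replica symmetry breaking, derived directly from Slepian's inequality.

\begin{lem}\label{lem:slepian}
Let $Q$ be an $m\times m$ positive definite matrix with unit diagonal. Let $\mu,\nu>0$, and put $s=\mu^2\sum_{i,j}Q_{ij}^p$. Then
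\[
\frac1N\log\E\exp\Big(N\max_X\mu\sum_if(x_i)\Big)\le\frac12\Big[s+\frac{pm\mu^2}\nu+\log\det(I+\nu Q)\Big],
\]
where the maximum is over $Q$-configurations.
\end{lem}

\begin{proof}
Let $A=p\mu^2Q^{\circ(p-1)}$. Let $\xi_1,\dots,\xi_m$ be centered jointly Gaussian vectors in $\R^N$ with $\E\xi_i\xi_j^{\mathsf T}=A_{ij}I/N$. Let $z$ be a centered Gaussian variable of variance $(p-1)s/N$, independent of $f$. We compare
\[
U(X)=\mu\sum_if(x_i)+z\qquad\text{and}\qquad U'(X)=\sum_i\la\xi_i,x_i\ra .
\]
For two configurations $X,X'$, put $R_{ij}=\la x_i,x_j'\ra$. As $p$ is even,
\[
R_{ij}^p+(p-1)Q_{ij}^p\ge pQ_{ij}^{p-1}R_{ij},
\]
with equality when $R=Q$. So $U$ and $U'$ have the same variance, and $U$ has the larger covariances. Slepian's inequality gives $\E e^{N\max U}\le\E e^{N\max U'}$.

Put $B=Q+\nu^{-1}I$ and $\Lambda=A+B^{-1}$. For every configuration,
\[
U'(X)\le\frac12\tr(\Lambda Q)+\frac12\sum_{i,j}(\Lambda^{-1})_{ij}\la\xi_i,\xi_j\ra .
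\]
Evaluating the Gaussian integral, and using $\tr(AQ)=ps$, we obtain
\[
\frac1N\log\E e^{N\max U'}\le\frac12\big[ps+\tr(B^{-1}Q)+\log\det(I+BA)\big].
\]
The inequality $\log\det M\le\tr M-m$, applied to $M=\Lambda/\nu$, gives
\begin{align*}
\log\det(I+BA)&=\log\det(\nu B)+\log\det(\Lambda/\nu)\\
&\le\log\det(I+\nu Q)+\nu^{-1}\tr A+\nu^{-1}\tr B^{-1}-m .
\end{align*}
Finally, $\tr(B^{-1}Q)+\nu^{-1}\tr B^{-1}=m$ and $\tr A=pm\mu^2$. Dividing by $\E e^{Nz}=e^{N(p-1)s/2}$ completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:chains}]
Apply Lemma~\ref{lem:slepian} to the chain, with $m=n+1$ and
\[
\nu=\tfrac12p(p-2)h,\qquad\mu=\ell\nu,\qquad\ell=\frac1{\sqrt{p(p-1)}} .
\]
Summing a geometric series gives
\[
\frac s{m\mu}\le\mu\,\frac{1+q^p}{1-q^p}\le(p-2)\ell+Ch .
\]

To estimate the determinant, view $Q$ as the covariance of a Gaussian Markov chain, observed with independent noise of variance $1/\nu$. Successive conditioning gives $\det(I+\nu Q)=\prod_{i=0}^n(1+\nu V_i)$, where $V_i$ is the variance of the $i$th state given the earlier observations:
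\[
V_0=1,\qquad V_{i+1}=\frac{q^2V_i}{1+\nu V_i}+1-q^2 .
\]
This recursion contracts $[0,1]$ by a factor $q^2$. Its fixed point $V_*$ satisfies
\[
2(1-V_*)=\tfrac12p(p-2)V_*^2+O(h),
\]
so $V_*=2/p+O(h)$. Hence $V_i\le2/p+Ch+q^{2i}$. Using $\log(1+\nu V_i)\le\nu V_i$, we get
\[
\frac{\log\det(I+\nu Q)}{m\mu}\le\frac2{p\ell}+Ch+\frac CT .
\]

By Lemma~\ref{lem:slepian} and Markov's inequality, w.h.p.\ every chain satisfies
\[
\min_if(x_i)\le\frac1m\sum_if(x_i)\le\frac12\Big[(p-2)\ell+p\ell+\frac2{p\ell}\Big]+Ch+\frac CT .
\]
The first term on the right equals $(p-1)\ell+1/(p\ell)=E_\infty$. Taking $h\le1/T$ finishes the proof.
\end{proof}

\appendix
\section{Appendix: proof of Corollary~\ref{cor:dyn}}

We convert paths into an eigenvalue bound, following the idea of Holley, Kusuoka and Stroock \cite{HKS}. After rescaling to $\bbS$, the diffusion is reversible for $\pi(dx)\propto e^{N\beta f(x)}dx$. Its Dirichlet form is $N^{-1}\int|\nabla_{\bbS}\varphi|^2d\pi$. Let $v\in\bbS$. By symmetry between $v$ and $-v$, we may assume that the diffusion starts in the hemisphere $\Omega=\{x:\la x,v\ra>0\}$.

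\emph{Step 1: paths.} We claim that there are $\eps>0$ and $L<\infty$, depending only on $p$, such that the following holds w.h.p. For all $x$ and $v$, there is a path from $x$ to $v^\perp$ of length at most $L$ on which
\begin{equation}\label{eq:drop}
f\ge f(x)-(\Delta-3\eps).
\end{equation}
If $f(x)\ge E_\infty+\Delta/4$, this follows from Theorem~\ref{thm:main} and the bound $f(x)\le E_0+o(1)$.

Otherwise, use Lemma~\ref{lem:greedy} with $V=\R v$. It gives a chain from $x$ with $|\la x_n,v\ra|\le e^{-T}$ and
\[
f(x_i)\ge\min(f(x),E_\infty)-C\sqrt h\ge f(x)-\Delta/4-C\sqrt h .
\]
For $T$ large and $h$ small, the resulting path to $v^\perp$ satisfies $f\ge f(x)-\Delta/2$. This proves the claim.

\emph{Step 2: the Dirichlet eigenvalue.} Let $\varphi$ be Lipschitz and vanish outside $\Omega$. Fix a small $\delta>0$. Cover $\overline\Omega$ by at most $(3/\delta)^N$ sets $B_x=\{y\in\bbS:|y-x|\le\delta\}$.

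For each center $x$, take the path from Step 1 and prolong it by an arc of length $2\delta$ towards $-v$. Call the result $\gamma$, parametrized by arclength on $[0,L_x]$, where $L_x\le L+1$. Define rotations $O_t$ by
\[
O_0=I,\qquad\dot O_t=(\dot\gamma\gamma^{\mathsf T}-\gamma\dot\gamma^{\mathsf T})O_t .
\]
Then $O_tx=\gamma(t)$ and $\|\dot O_t\|=1$, and $O_{L_x}B_x$ is disjoint from $\Omega$. Hence, for almost every $y\in B_x$,
\[
\varphi(y)^2\le(L+1)\int_0^{L_x}|\nabla_\bbS\varphi(O_ty)|^2\,dt .
\]
By \eqref{eq:drop}, $f(y)\le f(O_ty)+\Delta-3\eps+C\delta$. Choose $\delta$ with $C\delta\le\eps$. Integrate over $y\in B_x$, use that rotations preserve volume, and sum over the centers:
\[
\int\varphi^2d\pi\le(L+1)^2(3/\delta)^Ne^{N\beta(\Delta-2\eps)}\int|\nabla_\bbS\varphi|^2d\pi .
\]
Take $\beta_0$ with $\beta_0\eps\ge4\log(3/\delta)$. For $\beta\ge\beta_0$ and large $N$, the principal Dirichlet eigenvalue $\lambda$ of $\Omega$ then satisfies
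\[
\lambda^{-1}\le e^{N\beta(\Delta-3\eps/2)},
\]
uniformly in $v$.

\emph{Step 3: arbitrary starting points.} Let $P_t$ be the Langevin semigroup. On $\bbS_N$, the Bakry--\'Emery curvature is at least $-C\beta$, by Lemma~\ref{lem:reg}(i), and the diameter is of order $\sqrt N$. Wang's Harnack inequality \cite{Wang} therefore gives
\[
(P_1\psi(x))^2\le e^{2C_\beta N}P_1(\psi^2)(y)
\]
for all $x,y$ and all bounded $\psi\ge0$, with $C_\beta$ independent of $N$. Integrating in $y$ against $\pi$, we get $P_1\psi(x)\le e^{C_\beta N}\|\psi\|_{L^2(\pi)}$.

Apply this to $\psi(y)=\mathbf 1_\Omega(y)\,\mathbf P_y(\tau_v>t)$, whose $L^2(\pi)$ norm is at most $e^{-\lambda t}$. By the Markov property,
\[
\mathbf P_x(\tau_v>1+t)\le e^{C_\beta N-\lambda t}.
\]
Hence $\mathbf E_x\tau_v\le1+(C_\beta N+1)/\lambda$, which is at most $e^{N\beta(\Delta-\eps)}$ for large $N$. \qed

\begin{thebibliography}{99}

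\bibitem{ABC} A.~Auffinger, G.~Ben Arous and J.~\v Cern\'y. Random matrices and complexity of spin glasses. \emph{Comm. Pure Appl. Math.} 66, 2013.

\bibitem{AG} A.~Auffinger and J.~Gold. The number of saddles of the spherical $p$-spin model. arXiv:2007.09269, 2020.

\bibitem{BK} M.~Badiei Khuzani. Spectral gap bounds for Langevin dynamics in mixed spherical spin glasses. arXiv:2609.15157, 2026.

\bibitem{BAG} G.~Ben Arous and A.~Guionnet. Large deviations for Wigner's law and Voiculescu's non-commutative entropy. \emph{Probab. Theory Related Fields} 108, 1997.

\bibitem{BJ} G.~Ben Arous and A.~Jagannath. Shattering versus metastability in spin glasses. \emph{Comm. Pure Appl. Math.} 77, 2024.

\bibitem{Bou} J.-P.~Bouchaud. Weak ergodicity breaking and aging in disordered systems. \emph{J. Phys. I France} 2, 1992.

\bibitem{CGP} A.~Cavagna, I.~Giardina and G.~Parisi. An investigation of the hidden structure of states in a mean-field spin-glass model. \emph{J. Phys. A} 30, 1997.

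\bibitem{CK} L.~F.~Cugliandolo and J.~Kurchan. Analytical solution of the off-equilibrium dynamics of a long-range spin-glass model. \emph{Phys. Rev. Lett.} 71, 1993.

\bibitem{GJ} R.~Gheissari and A.~Jagannath. On the spectral gap of spherical spin glass dynamics. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019.

\bibitem{Gue} F.~Guerra. Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.} 233, 2003.

\bibitem{HKS} R.~Holley, S.~Kusuoka and D.~Stroock. Asymptotics of the spectral gap with applications to the theory of simulated annealing. \emph{J. Funct. Anal.} 83, 1989.

\bibitem{HS} B.~Huang and M.~Sellke. A constructive proof of the spherical Parisi formula. arXiv:2311.15495, 2023.

\bibitem{KDK} J.~Kent-Dobias and J.~Kurchan. How to count in hierarchical landscapes: a full solution to mean-field complexity. \emph{Phys. Rev. E} 107, 2023.

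\bibitem{Ko1} J.~Ko. Free energy of multiple systems of spherical spin glasses with constrained overlaps. \emph{Electron. J. Probab.} 25, 2020.

\bibitem{Ko2} J.~Ko. The Crisanti--Sommers formula for multiple spherical spin glasses. arXiv:1911.04355, 2019.

\bibitem{KPV} J.~Kurchan, G.~Parisi and M.~A.~Virasoro. Barriers and metastable states as saddle points in the replica approach. \emph{J. Phys. I France} 3, 1993.

\bibitem{PBR} A.~Pacco, G.~Biroli and V.~Ros. Curvature-driven pathways interpolating between stationary points: the case of the pure spherical 3-spin model. \emph{J. Phys. A} 57, 2024.

\bibitem{Pan} D.~Panchenko. On differentiability of the Parisi formula. \emph{Electron. Commun. Probab.} 13, 2008.

\bibitem{RBC19} V.~Ros, G.~Biroli and C.~Cammarota. Complexity of energy barriers in mean-field glassy systems. \emph{EPL} 126, 2019.

\bibitem{RBC21} V.~Ros, G.~Biroli and C.~Cammarota. Dynamical instantons and activated processes in mean-field glass models. \emph{SciPost Phys.} 10, 2021.

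\bibitem{SC} D.~A.~Stariolo and L.~F.~Cugliandolo. Barriers, trapping times, and overlaps between local minima in the dynamics of the disordered Ising $p$-spin model. \emph{Phys. Rev. E} 102, 2020.

\bibitem{Sub17} E.~Subag. The complexity of spherical $p$-spin models---a second moment approach. \emph{Ann. Probab.} 45, 2017.

\bibitem{Sub21} E.~Subag. Following the ground states of full-RSB spherical spin glasses. \emph{Comm. Pure Appl. Math.} 74, 2021.

\bibitem{Sub24} E.~Subag. Free energy landscapes in spherical spin glasses. \emph{Duke Math. J.} 173, 2024.

\bibitem{Wang} F.-Y.~Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab. Theory Related Fields} 109, 1997.

\end{thebibliography}
\end{document}
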